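\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fpbar}{\bar{\mathbb F}_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ggeom}{G_{\mathrm{geom}}}
\newcommand{\garith}{G_{\mathrm{arith}}}
\newcommand{\Lpsi}[1]{\mathcal L_\psi(#1)}
\newcommand{\Kl}{\mathcal K\ell}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
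\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\title[Monodromy from one recursion]{The Monodromy of Linearly Constrained Kloosterman Families from One Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime \(p\) and an integer \(n\ge2\). The exponential sums with phase \(u_1^{-1}+\cdots+u_n^{-1}\) on the hyperplanes \(h_1u_1+\cdots+h_nu_n=-\lambda\) give rise to a pure lisse sheaf \(\mathcal W_n\) of rank \(r(n)=2^n-\binom n{\lfloor n/2\rfloor}\) on \(\mathbb G_m^n\). Ebadi proved that its geometric monodromy group is \(\{g:\det(g)^p=1\}\) for odd \(p\) and \(\mathrm{SO}_{r(n)}\) or \(\mathrm{Sp}_{r(n)}\) for \(p=2\), and that after a twist this is also the arithmetic group. We give a short proof for all \(p\) and \(n\). It rests on an elementary identity, which expresses the finite Fourier transform of the sums in one variable through the sums in \(n-1\) variables. Counting the Frobenius eigenvalues in this identity controls the monodromy at infinity on a coordinate line. Their weights give the monodromy at the origin, and their values give the determinant. Local Fourier transforms, stationary phase, middle convolution and the Cayley cubic are not needed.
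\end{abstract}

\maketitle

\section{Introduction}

\subsection{The family and the results}
Fix distinct primes \(p\) and \(\ell\), a character \(\psi\ne1\) of \(\Fp\) with values in \(\Qlb^\times\), and \(\lambda\in\Fp^\times\). The letter \(q\) denotes a power of \(p\), and \(\psi_q=\psi\circ\Tr_{\Fq/\Fp}\). The linearly constrained Kloosterman sums are
\[
\Sigma_n(h)=\sum_{\substack{u\in(\Fq^\times)^n\\ h_1u_1+\cdots+h_nu_n=-\lambda}}\psi_q\bigl(u_1^{-1}+\cdots+u_n^{-1}\bigr),
\]
where \(h\) is an \(\Fq\)-point of the torus \(S_n=\Gm^n\) over \(\Fp\). Define
\[
E_n(X)=\sum_{0\le k\le n/2}\Bigl(\binom nk-\binom n{k-1}\Bigr)X^k,\qquad
r(n)=2^n-E_n(1)=2^n-\binom n{\lfloor n/2\rfloor}.
\]
Pascal's rule gives, for \(n\ge2\),
\begin{equation}\label{eq:pascal}
(1+X)E_{n-1}(X)=E_n(X)+e_nX^{(n+1)/2},\qquad r(n)=2r(n-1)+e_n,
\end{equation}
where \(e_n=0\) for even \(n\) and \(e_{2m+1}=\binom{2m}m-\binom{2m}{m-1}\). The second equality is the first at \(X=1\).

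\begin{theoremA}[Section~\ref{subsec:family}]
For each \(n\ge1\), the torus \(S_n\) carries a lisse sheaf \(\cW_n\) of rank \(r(n)\), pure of weight \(n+1\), with trace function
\[
w_n(h):=\Tr(\Frob_h\mid\cW_n)=(-1)^{n-1}q\,\Sigma_n(h)+1-E_n(q)\qquad(h\in S_n(\Fq)).
\]
\end{theoremA}

This is the sheaf of Ebadi \cite{EbMom,EbCoh}, and we define it as he does. Our main tool is the following recursion.

\begin{theoremB}[Section~\ref{subsec:lines}]
Let \(n\ge2\), \(c\in S_{n-1}(\Fq)\) and \(b\in\Fq\setminus\{0,1/\lambda\}\), and put \(c'=\frac{\lambda b}{\lambda b-1}\,c\). Then
\begin{equation}\label{eq:rec}
-\sum_{y\in\Fq^\times}\psi_q(by)\,w_n(c,y)=w_{n-1}(c)+e_n\,q^{(n+1)/2}+q\,w_{n-1}(c').
\end{equation}
\end{theoremB}

Choose \(\beta\in\Qlb\) with \(\beta^2=p^{n+1}\), taking \(\beta=p^{(n+1)/2}\) when \(n\) is odd. The twist \(\cW_n^\natural=\cW_n\otimes\beta^{-\deg}\) has weight \(0\). The purpose of this paper is to give a short proof of the next theorem.

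\begin{theoremC}[Ebadi; Section~\ref{subsec:full}]
Let \(n\ge2\). Write \(W\) for a geometric fibre of \(\cW_n\) and \(G\subseteq\GL(W)\) for the geometric monodromy group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For odd \(p\) one has \(G=\{g\in\GL(W):\det(g)^p=1\}\). Thus \(G^0=\SL_{r(n)}\), and the geometric determinant has order \(p\).
\item For \(p=2\) there is a nondegenerate form \(B\) on \(W\) such that \(G=\SO(W,B)\) when \(n\) is odd and \(G=\Sp(W,B)\) when \(n\) is even.
\item For every \(p\), the arithmetic monodromy group of \(\cW_n^\natural\) equals \(G\), and
\begin{equation}\label{eq:det}
\det(\Frob_h\mid\cW_n)=q^{(n+1)r(n)/2}\,\psi_q\bigl(-2^{n-1}(h_1+\cdots+h_n)/\lambda\bigr)\qquad(h\in S_n(\Fq)).
\end{equation}
\end{enumerate}
\end{theoremC}

This contains the whole of \cite[Theorem~C]{EbMom}, the main theorem of that paper. For odd \(p\) it also contains the exact order of the determinant and the arithmetic group, for which \cite{EbMom} depends on \cite{EbCoh}.

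\subsection{Strategy}
By Larsen's alternative, a fourth moment and a unipotent element \(u\ne1\) determine \(G^0\), given the invariant form when \(p=2\). The determinant then settles the rest. In the earlier proofs most of the work goes into finding \(u\) and the determinant. Here both come from \eqref{eq:rec}, which lists the Frobenius eigenvalues on the cohomology of \(\cW_n\otimes\Lpsi{by}\) along the line \(y\mapsto(c,y)\).

\emph{The number of eigenvalues.} There are \(r(n)\) of them, as many as the rank, for every \(b\ne0,1/\lambda\). This forces the breaks at \(y=\infty\) to be at most \(1\), and the wild part of the determinant to be \(\Lpsi{ay}\) with \(a\) in the prime field.

\emph{Their weights.} The three terms on the right of \eqref{eq:rec} have weights \(n\), \(n+1\) and \(n+2\). The first two must come from the inertia invariants at \(y=0\), where they produce \(r(n-1)\) unipotent Jordan blocks of size two and \(e_n\) of size one. By \eqref{eq:pascal} these blocks fill the whole fibre.

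\emph{Their values.} The same two terms express the determinant at \(y=0\) through that of \(\cW_{n-1}\). Induction and the symmetry in \(h_1,\dots,h_n\) then give \eqref{eq:det}.

\emph{The fourth moment.} Only its limit is needed, and that follows from the independence of distinct dilates of the Kloosterman sheaf.

\subsection{Foundational inputs}
Besides the classical facts on the Kloosterman sheaf in Theorem~\ref{thm:kl}, we quote the following general results.
\begin{enumerate}[label=(F\arabic*)]
\item The trace formula, base change and Poincar\'e duality \cite{SGA45}, the Chebotarev density theorem, and the Grothendieck--Ogg--Shafarevich formula, which for \(\cG\) lisse on \(\Gm\) reads \(-\chi_c(\Gm,\cG)=\Swan_0\cG+\Swan_\infty\cG\). A lisse sheaf on \(\mathbb A^1\) that is tame at \(\infty\) is geometrically constant.
\item Deligne's theory of weights \cite[3.3.1, 3.4.1]{Deligne}. The functor \(R^if_!\) takes mixed sheaves of weights \(\le w\) to mixed sheaves of weights \(\le w+i\). On a smooth variety, a lisse mixed sheaf has a weight filtration by lisse subsheaves, and a lisse pure sheaf is geometrically semisimple. The results on curves are stated in Lemma~\ref{lem:weights}.
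\item Deligne's semicontinuity theorem \cite[2.1.1--2.1.2]{Laumon}, in its usual \(\ell\)-adic form. Let \(\rho:\Gm\times S_n\to S_n\) be the projection and let \(\cN\) be lisse on \(\Gm\times S_n\). If the Swan conductors of \(\cN\) at \(0\) and \(\infty\) are the same on all closed fibres of \(\rho\), then every \(R^i\rho_!\cN\) is lisse.
\item Breaks \cite[Ch.~1]{GKM}. Duals and tensor products do not increase the largest break, and the break of a character is an integer. Let \(U\) be an irreducible representation of the inertia group at \(y=\infty\), of break \(s(U)\), and put \(U_b=U\otimes\Lpsi{by}\) for \(b\in\Fpbar\). If \(s(U)>1\), then \(s(U_b)=s(U)\) for all \(b\). If \(s(U)\le1\), then \(s(U_b)<1\) for exactly one value \(b=b(U)\), and \(s(U_b)=1\) for all others. The case \(s(U)=1\) is the break-depression lemma \cite[8.5.7]{GKM}.
\end{enumerate}

\subsection{Relation to Ebadi's papers}
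The proof in \cite{EbMom} computes the fourth moment from plane sections of the Cayley cubic. It obtains \(u\) and the determinant from Laumon's stationary phase along rays and along coordinate lines, with a normal form for Artin--Schreier classes on \(\Gm^n\). For odd \(p\), the paper \cite{EbCoh} finds the Jordan blocks at \(y=0\) using local Fourier transforms and middle convolution. The later paper \cite{EbRay} gives another stationary-phase proof of \eqref{eq:det} for odd \(p\), taking the unipotence at \(y=0\) from \cite{EbCoh}. We assume no result of these papers, but we owe several ideas to them.
\begin{enumerate}[label=(\alph*)]
\item \emph{What is kept.} The construction in Section~\ref{subsec:family}, the factorisation and projective averaging in \eqref{eq:decouple}, and the cup product in Proposition~\ref{prop:dual} follow \cite{EbMom}.
\item \emph{The closest precedents.} For \(n=2\), \cite{EbMom} deduces unipotence at \(y=0\) from weights and the untwisted sum over \(y\). The untwisted sum is evaluated for all \(n\) in \cite[\S2]{EbRH}, a paper that imports the local monodromy and the determinant from \cite{EbCoh}. The link between weights and Jordan blocks is used in \cite{EbCoh}, as is an induction on \(n\), through vanishing cycles, for the constant in \eqref{eq:det}. Euler characteristics of additive twists along rays are computed in \cite[Theorem~A(iv)]{EbRay}. Along coordinate lines, \cite{EbMom} derives them from the local monodromy; we argue in the opposite direction.
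\item \emph{What is added.} The new steps, as far as we know, are the derivation of Proposition~\ref{prop:line} from \eqref{eq:rec} and the trace-zero argument in Proposition~\ref{prop:det}. We do not recover the secondary terms of the fourth moment in \cite[Theorem~B]{EbMom}, which Theorem~C does not require.
\end{enumerate}

\subsection{Relation to other work}
Combining moments with Larsen's alternative is Katz's method \cite{KatzL}. Reading local monodromy from weights goes back to Deligne and to \cite[Ch.~7]{GKM}. Lemma~\ref{lem:four} is a standard estimate for sums of products, of the kind treated by Fouvry, Kowalski and Michel \cite{FKM}, and its proof is the Goursat--Kolchin--Ribet argument of \cite[\S1.8]{ESDE}. The joint monodromy of Kloosterman dilates also appears in an appendix of \cite{EbRH}.

\subsection{Conventions}
Frobenius means geometric Frobenius, cohomology is taken over \(\Fpbar\), and \(\Qlb\) is identified with \(\mathbb C\). The sheaf \(\Lpsi f\) has trace function \(\psi_q(f)\), and \(j:\Gm\hookrightarrow\mathbb P^1\) is the inclusion. For a sheaf on \(\Gm\) over \(\Fq\), we write \(I_0\) and \(I_\infty\) for the inertia groups and \(\Phi\) for a lift of Frobenius to the decomposition group at \(0\).

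The sum \(\Sigma_n(h)\) with parameter \(\lambda\) equals \(\Sigma_n(h/\lambda)\) with parameter \(1\), and the sheaves are related by the same pull-back. \emph{From now on we take \(\lambda=1\).}

\section{The top-weight sheaf}

\subsection{The Kloosterman sheaf}
For \(a\in\Fq\) let
\[
\kappa(a)=-\sum_{x\in\Fq^\times}\psi_q(x^{-1}+ax).
\]
This number is real, and \(\kappa(0)=1\).

\begin{theorem}[{Deligne, Katz \cite[4.1.1, \S7.4, 11.1]{GKM}}]\label{thm:kl}
There is a lisse sheaf \(\Kl\) on \(\Gm\) over \(\Fp\) of rank \(2\), pure of weight \(1\), with trace function \(\kappa\), determinant \(\Qlb(-1)\) and geometric monodromy group \(\SL_2\). Its breaks at \(\infty\) equal \(\frac12\). The group \(I_0\) acts unipotently with one Jordan block, and Frobenius acts trivially on \(\Kl^{I_0}\).
\end{theorem}

For \(a\in\Fq^\times\), the pull-back \(\Kl_a\) of \(\Kl\) by \(x\mapsto ax\) has trace function \(\kappa(ax)\) and shares all the other properties.

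\subsection{Weights and Jordan blocks}

\begin{lemma}[Deligne]\label{lem:weights}
Let \(\cG\) be lisse on \(\Gm\) over \(\Fq\), pure of weight \(w\), with all breaks at \(\infty\) positive.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(H^i_c(\Gm,\cG)=0\) for \(i\ne1\). In \(H^1_c(\Gm,\cG)\), the part of weights \(\le w\) is \(\cG^{I_0}\). The quotient by it is \(H^1(\mathbb P^1,j_*\cG)\), which is pure of weight \(w+1\).
\item Let \(V^{\mathrm u}\) be the largest subspace of the generic fibre on which \(I_0\) acts unipotently. Its Jordan blocks correspond bijectively to the Frobenius eigenvalues on \(\cG^{I_0}\), counted with multiplicity. An eigenvalue \(\alpha\) of weight \(w-i\) corresponds to a block of size \(i+1\), and contributes \(\alpha,q\alpha,\dots,q^i\alpha\) to the eigenvalues of \(\Phi\) on \(V^{\mathrm u}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is the theorem on the weights of local monodromy, \cite[1.8.4 with 1.6.14]{Deligne}; see also \cite[\S7.0]{GKM}. In particular \(\cG^{I_0}\) has weights \(\le w\). Since \(\cG\) has no invariants or coinvariants under \(I_\infty\), only \(H^1_c\) can be nonzero, and \(j_!\cG\subseteq j_*\cG\) gives an exact sequence
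\[
0\to\cG^{I_0}\to H^1_c(\Gm,\cG)\to H^1(\mathbb P^1,j_*\cG)\to0.
\]
The last term is pure of weight \(w+1\) by \cite[3.2.3]{Deligne}.
\end{proof}

\subsection{The family}\label{subsec:family}
On \(\Gm\times S_n\), with coordinates \((t,h)\), let \(\Kl(h_it)\) be the pull-back of \(\Kl\) by \(h_it\), and put
\[
\cN=\Lpsi t\otimes\Kl(h_1t)\otimes\cdots\otimes\Kl(h_nt),\qquad \cH_n=R^1\rho_!\cN .
\]

\begin{proof}[Proof of Theorem~A]
For \(h\in S_n(\Fq)\), the restriction \(\cN_h\) to \(\Gm\times\{h\}\) has rank \(2^n\) and is pure of weight \(n\). It is unipotent, hence tame, at \(0\), and by (F4) all its breaks at \(\infty\) equal \(1\). By (F1)--(F3) and Lemma~\ref{lem:weights}(i), the sheaf \(\cH_n\) is lisse of rank \(2^n\) and mixed of weights \(\le n+1\), with trace function
\begin{equation}\label{eq:T}
T_n(h)=-\sum_{t\in\Fq^\times}\psi_q(t)\prod_{i=1}^n\kappa(h_it).
\end{equation}
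Define \(\cW_n\) as the quotient of \(\cH_n\) by its part of weights \(\le n\). That part has fibre \(\cN_h^{I_0}\) at \(h\), and \(\cW_n\) has fibre \(H^1(\mathbb P^1,j_*\cN_h)\).

We compute Frobenius on \(\cN_h^{I_0}\). The decomposition group at \(0\) acts trivially on \(\Lpsi t\). On each \(\Kl_{h_i}\) the element \(\Phi\) has eigenvalues \(1\) and \(q\), by Lemma~\ref{lem:weights}(ii), and the logarithm of monodromy maps the second eigenline onto the first. On the tensor product, the \(q^k\)-eigenspace \(V_k\) of \(\Phi\) therefore has dimension \(\binom nk\). The logarithm of monodromy \(V_k\to V_{k-1}\) is the lowering operator of \(\mathfrak{sl}_2\) on the \(n\)-th tensor power of the standard representation, so it is surjective for \(k\le n/2\) and injective for \(k>n/2\). Its kernel \(\cN_h^{I_0}\) thus has dimension \(E_n(1)\) and Frobenius trace \(E_n(q)\). Hence \(\cW_n\) has rank \(r(n)\), and
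\begin{equation}\label{eq:w}
w_n(h)=T_n(h)-E_n(q).
\end{equation}
Finally, detecting the linear constraint with additive characters gives
\[
(-1)^nq\,\Sigma_n(h)=\sum_{t\in\Fq}\psi_q(t)\prod_{i=1}^n\kappa(h_it)=1-T_n(h).\qedhere
\]
\end{proof}

\section{The fourth moment}

\subsection{Products of four Kloosterman sums}
For \(t\in(\Fq^\times)^4\) put
\[
v(t)=q^{-3}\sum_{x\in\Fq^\times}\kappa(t_1x)\kappa(t_2x)\kappa(t_3x)\kappa(t_4x).
\]
This depends only on the point \([t]\in\mathbb P^3(\Fq)\), and \(|v(t)|\le16\).

\begin{lemma}\label{lem:four}
If some value occurs exactly once among the \(t_i\), then \(v(t)=O(q^{-1/2})\). If two distinct values occur twice each, then \(v(t)=1+O(q^{-1/2})\). The implied constants are absolute.
\end{lemma}

\begin{proof}
We first show that for \(a\ne b\) there is no geometric isomorphism \(\Kl_a\cong\Kl_b\otimes\mathcal L\) with \(\mathcal L\) of rank one. Such an \(\mathcal L\) would lie in \(\Kl_a\otimes\Kl_b^\vee\). It would be unramified at \(0\) and of break \(\le\frac12\), hence \(0\), at \(\infty\), so it would be geometrically trivial. Then \(H^2_c(\Gm,\Kl_a\otimes\Kl_b)\) would be a line of weight \(4\), and \(\sum_{x\ne0}\kappa(ax)\kappa(bx)\) would have absolute value asymptotic to \(q^2\) as the field grows. But orthogonality gives
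\[
\sum_{x\ne0}\kappa(ax)\kappa(bx)=q\sum_{z\ne0}\psi_q\bigl((1-b/a)z^{-1}\bigr)-1=-q-1.
\]

Let \(a_1,\dots,a_k\) be the distinct values of the \(t_i\), and let \(H\subseteq\SL_2^k\) be the geometric monodromy group of \(\bigoplus_i\Kl_{a_i}\). It is reductive and maps onto each factor. So \(\Lie H\) is a sum of ideals isomorphic to \(\mathfrak{sl}_2\), and each projection is nonzero on exactly one of them. If two projections, belonging to \(a\) and \(b\), shared an ideal, then \(\mathcal L=\Hom_{H^0}(\Kl_b,\Kl_a)\) would have rank one and satisfy \(\Kl_a\cong\Kl_b\otimes\mathcal L\). Hence \(H=\SL_2^k\).

Now \(q^3v(t)\) is the sum of the traces of \(\cG=\bigotimes_{i=1}^4\Kl_{t_i}\). In the first case of the lemma \(\cG\) has no geometric coinvariants, so \(H^2_c(\Gm,\cG)=0\). In the second, the coinvariants are \(\det\Kl_{a_1}\otimes\det\Kl_{a_2}\), so \(H^2_c(\Gm,\cG)=\Qlb(-3)\). In both cases \(H^1_c(\Gm,\cG)\) has weights \(\le5\) and dimension at most \(\Swan_\infty\cG+1\le9\). Apply the trace formula.
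\end{proof}

\subsection{The limit}
With \(G\) and \(W\) as in Theorem~C, let \(M_4=\dim\End_G(W\otimes W^\vee)\). The group \(G\) is reductive, by (F2).

\begin{proposition}\label{prop:M4}
For \(n\ge3\), one has \(M_4=2\) if \(p\) is odd and \(M_4=3\) if \(p=2\).
\end{proposition}

\begin{proof}
Put \(L(t)=t_1+t_2-t_3-t_4\). Expand \(|T_n(h)|^4\) by \eqref{eq:T}, sum over each \(h_i\) separately, and then sum over the scalar multiples of each \(t\). This gives
\begin{equation}\label{eq:decouple}
q^{-3n-2}\sum_{h\in S_n(\Fq)}|T_n(h)|^4
=q^{-2}\sum_{t\in(\Fq^\times)^4}\psi_q(L(t))\,v(t)^n
=q^{-2}\sum_{[t]}\bigl(q\mathbf 1_{L(t)=0}-1\bigr)v(t)^n .
\end{equation}
The coefficients \(q\mathbf 1_{L(t)=0}-1\) have total absolute value \(O(q^3)\). So the points in the first case of Lemma~\ref{lem:four} contribute \(O_n(q^{1-n/2})\), which tends to \(0\). The point \([1:1:1:1]\) contributes \(O_n(q^{-1})\). There remain three families
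\[
[1:a:1:a],\qquad[1:a:a:1],\qquad[1:1:a:a]\qquad(a\ne0,1),
\]
on which \(v=1+O(q^{-1/2})\), and on which \(L\) equals \(0\), \(0\) and \(2(1-a)\) respectively. The contribution of a family tends to \(1\) if \(L\) vanishes on it, and to \(0\) otherwise. Thus \eqref{eq:decouple} tends to \(2\) for odd \(p\) and to \(3\) for \(p=2\). Since \(w_n=O_n(q^{(n+1)/2})\) and \(T_n-w_n=O_n(q^{n/2})\), the limit is unchanged when \(T_n\) is replaced by \(w_n\).

The function \(q^{-2n-2}|w_n|^4\) is the trace function of the weight-zero sheaf \((\cW_n\otimes\cW_n^\vee)^{\otimes2}\). Its group \(H^{2n}_c\) has dimension \(M_4\) and is pure of weight \(2n\), and the other groups have smaller weights. Hence, for \(q=p^f\),
\[
q^{-3n-2}\sum_h|w_n(h)|^4=\gamma_1^f+\cdots+\gamma_{M_4}^f+O(q^{-1/2})
\]
with fixed \(\gamma_i\) of absolute value \(1\). Letting \(f\to\infty\) along a sequence on which every \(\gamma_i^f\) tends to \(1\), we see that the limit is \(M_4\).
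\end{proof}

\section{The geometric monodromy group}

\subsection{Larsen's alternative}
In the presence of a unipotent element, the alternative \cite[1.1.6]{KatzL} takes the following form.

\begin{lemma}\label{lem:larsen}
Let \(G\subseteq\GL(W)\) be any reductive group containing a unipotent element \(u\ne1\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\dim W=2\) or \(M_4=2\), then \(G\supseteq\SL(W)\).
\item If \(\dim W\ge3\), \(M_4=3\), and \(G\) preserves a nondegenerate symmetric or alternating form \(B\), then \(G\) contains \(\SO(W,B)\) or \(\Sp(W,B)\) respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
If \(\dim W=2\), the line fixed by \(u\) has no \(u\)-stable complement, so it is not \(G\)-stable. Some conjugate \(u'\in G\) of \(u\) therefore fixes a different line, and \(\log u\), \(\log u'\) generate \(\mathfrak{sl}(W)\).

In the other cases let \(\mathfrak g\) be the Lie algebra of the group that \(G\) is claimed to contain. In (i), \(\End(W)\) is the direct sum of the scalars and \(\mathfrak g\). In (ii), it is the direct sum of the scalars, \(\mathfrak g\), and the traceless self-adjoint endomorphisms. Either way we have \(M_4\) nonzero \(G\)-stable summands, so each is irreducible. The submodule \(\mathfrak g\cap\Lie G\) contains \(\log u\ne0\), and hence equals \(\mathfrak g\).
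\end{proof}

\subsection{Self-duality in characteristic two}

\begin{proposition}\label{prop:dual}
For \(p=2\) there is a perfect pairing \(B:\cW_n\otimes\cW_n\to\Qlb(-n-1)\) of sheaves on \(S_n\) over \(\mathbb F_2\). It is symmetric for odd \(n\) and alternating for even \(n\).
\end{proposition}

\begin{proof}
The determinant is a perfect alternating pairing \(\Kl\otimes\Kl\to\Qlb(-1)\), and \(\Lpsi t^{\otimes2}\) is trivial because \(p=2\). So \(\cN\) carries a perfect pairing of sign \((-1)^n\) with values in \(\Qlb(-n)\). The cup product of classes of degree one gives a pairing
\[
\cH_n\otimes\cH_n\to R^2\rho_!\Qlb(-n)=\Qlb(-n-1)
\]
of sign \((-1)^{n+1}\). At each \(h\) it is induced by the Poincar\'e pairing on the quotient \(H^1(\mathbb P^1,j_*\cN_h)\), which is perfect \cite[Dualit\'e, 1.3]{SGA45}. This quotient is the fibre of \(\cW_n\), so the pairing descends to a perfect pairing on \(\cW_n\).
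\end{proof}

\subsection{Coordinate lines}\label{subsec:lines}

\begin{proof}[Proof of Theorem~B]
For \(t\in\Fq^\times\), the definition of \(\kappa\) gives
\[
\sum_{y\ne0}\psi_q(by)\,\kappa(ty)=-\sum_{x\ne0}\psi_q(x^{-1})\bigl(q\mathbf 1_{tx+b=0}-1\bigr)=-1-q\,\psi_q(-t/b).
\]
Multiply by \(\psi_q(t)\prod_{i<n}\kappa(c_it)\) and sum over \(t\). After rescaling \(t\) by \(1-1/b\ne0\) in the second term, we obtain from \eqref{eq:T}
\[
-\sum_{y\ne0}\psi_q(by)\,T_n(c,y)=T_{n-1}(c)+q\,T_{n-1}(c').
\]
Substitute \eqref{eq:w}, and use \(\sum_{y\ne0}\psi_q(by)=-1\) and \eqref{eq:pascal}.
\end{proof}

\begin{proposition}\label{prop:line}
Let \(n\ge2\) and \(c\in S_{n-1}(\Fpbar)\), and let \(\cF\) be the pull-back of \(\cW_n\) by \(y\mapsto(c,y)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is \(m(c)\in\Fp\) such that \(\det\cF\otimes\Lpsi{m(c)y}\) is tame at \(\infty\).
\item The group \(I_0\) acts unipotently on \(\cF\), with \(r(n-1)\) Jordan blocks of size two and \(e_n\) of size one.
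\item If \(q>2\) and \(c\in S_{n-1}(\Fq)\), then
\[
\det(\Phi\mid\cF)=q^{r(n-1)+e_n(n+1)/2}\,\det(\Frob_c\mid\cW_{n-1})^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The eigenvalues.} For \(b\in\Fpbar\setminus\{0,1\}\) put \(\cF_b=\cF\otimes\Lpsi{by}\), and let \(\Fq\) be a field over which \(b\) and \(c\) are defined. The left side of \eqref{eq:rec} is the trace of Frobenius on the virtual space \(H^1_c(\Gm,\cF_b)-H^2_c(\Gm,\cF_b)\). The identity holds over every \(\mathbb F_{q^k}\), and the functions \(k\mapsto\alpha^k\), \(\alpha\ne0\), are linearly independent. So the Frobenius eigenvalues on this virtual space are:
\begin{enumerate}[label=(\alph*)]
\item the \(r(n-1)\) eigenvalues of \(\Frob_c\) on \(\cW_{n-1}\), of weight \(n\);
\item \(e_n\) copies of \(q^{(n+1)/2}\), of weight \(n+1\);
\item the \(r(n-1)\) eigenvalues of \(\Frob_{c'}\) on \(\cW_{n-1}(-1)\), of weight \(n+2\).
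\end{enumerate}
By \eqref{eq:pascal} there are \(r(n)\) in all.

\emph{The point \(\infty\).} Let \(U\) run over the composition factors of \(\cF\) as a representation of \(I_\infty\). In the notation of (F4), the Euler characteristic formula says that
\begin{equation}\label{eq:swan}
\Swan_0\cF+\sum_Us(U_b)\dim U=r(n)=\sum_U\dim U\qquad\text{for all }b\ne0,1.
\end{equation}
For all but finitely many \(b\) we have \(s(U_b)=\max(1,s(U))\) for every \(U\). Choosing such a \(b\) in \eqref{eq:swan} shows that \(\Swan_0\cF=0\) and that every \(s(U)\) is at most \(1\). Then \(s(U_b)\le1\) for all \(b\), and \eqref{eq:swan} forces \(s(U_b)=1\) for every \(b\ne0,1\). Hence \(b(U)\in\{0,1\}\) for each \(U\). The character \(\det U_{b(U)}\) has break less than \(1\), so it is tame. This proves (i), with \(m(c)=\sum_Ub(U)\dim U\in\Fp\).

\emph{The point \(0\).} Let \(q>2\) with \(c\in S_{n-1}(\Fq)\), and choose \(b\in\Fq\setminus\{0,1\}\). We have just seen that all breaks of \(\cF_b\) at \(\infty\) equal \(1\), so Lemma~\ref{lem:weights} applies to \(\cF_b\) with \(w=n+1\). The decomposition group at \(0\) acts in the same way on \(\cF\) and \(\cF_b\). By part (i) of the lemma, the eigenvalues on \(\cF^{I_0}\) are those in (a) and (b). By part (ii), each \(\alpha\) in (a) gives a unipotent block of size two and the eigenvalues \(\alpha,q\alpha\) of \(\Phi\). Each eigenvalue in (b) gives a block of size one. These blocks have total dimension \(2r(n-1)+e_n\), which is the rank of \(\cF\). This proves (ii), and multiplying the eigenvalues of \(\Phi\) gives (iii).
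\end{proof}

\subsection{The determinant and the full groups}\label{subsec:full}

\begin{proposition}\label{prop:det}
Formula \eqref{eq:det} holds for all \(n\ge1\).
\end{proposition}

\begin{proof}
For \(h\in S_n(\Fq)\), let \(\delta_{n,q}(h)\) be the left side of \eqref{eq:det} divided by the right side. By \eqref{eq:T} and \eqref{eq:w}, the traces of all powers of \(\Frob_h\) are symmetric in \(h_1,\dots,h_n\). Hence so is \(\delta_{n,q}(h)\). We prove \(\delta_{n,q}=1\) by induction on \(n\). For \(n=1\), Theorem~A gives \(r(1)=1\) and \(w_1(h)=q\,\psi_q(-h)\), as required.

Let \(n\ge2\), \(q>2\) and \(c\in S_{n-1}(\Fq)\). By Proposition~\ref{prop:line}(i),(ii), the sheaf \(\det\cF\otimes\Lpsi{m(c)y}\) extends to a lisse sheaf on \(\mathbb A^1\) that is tame at \(\infty\). It is therefore geometrically constant, and its Frobenius at any \(y\in\Fq^\times\) equals its Frobenius at \(0\). That is,
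\[
\det(\Frob_{(c,y)}\mid\cW_n)=\psi_q(-m(c)y)\,\det(\Phi\mid\cF).
\]
Put \(a(c)=2^{n-1}-m(c)\). This element of \(\Fp\) depends on \(c\) but not on \(q\). By \eqref{eq:pascal},
\[
r(n-1)+\tfrac12e_n(n+1)+n\,r(n-1)=\tfrac12(n+1)\,r(n),
\]
so Proposition~\ref{prop:line}(iii) and the induction hypothesis give
\begin{equation}\label{eq:delta}
\delta_{n,q}(c,y)=\psi_q(a(c)y)=\psi\bigl(a(c)\Tr_{\Fq/\Fp}y\bigr).
\end{equation}
In particular \(\delta_{n,q}(h)=1\) whenever the last coordinate of \(h\) has trace zero. By symmetry, the same is true whenever any coordinate has trace zero.

Now fix \(c\in S_{n-1}(\Fpbar)\), and take for \(\Fq\) the extension of degree \(p\) of \(\Fp(c)\). Then \(\Tr_{\Fq/\Fp}c_1=0\), so \eqref{eq:delta} equals \(1\) for every \(y\in\Fq^\times\). Since the trace is surjective, \(a(c)=0\). Thus \(\delta_{n,q}=1\) for all \(q>2\). Finally \(\delta_{n,2}(h)^k=\delta_{n,2^k}(h)=1\) for \(k=2,3\), so \(\delta_{n,2}=1\) as well.
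\end{proof}

\begin{proof}[Proof of Theorem~C]
Let \(\Gamma\) be the group named in (i) or (ii), with \(B\) given by Proposition~\ref{prop:dual} when \(p=2\). We show that \(\garith(\cW_n^\natural)\subseteq\Gamma\subseteq G\). This suffices, because \(G=\ggeom(\cW_n^\natural)\subseteq\garith(\cW_n^\natural)\).

\emph{The upper bound.} We have \(\beta^{r(n)}=p^{(n+1)r(n)/2}\), since \(r(n)\) is even for even \(n\) by \eqref{eq:pascal}. Proposition~\ref{prop:det} and the Chebotarev theorem give
\begin{equation}\label{eq:detsheaf}
\det\cW_n^\natural\cong\Lpsi{-2^{n-1}(h_1+\cdots+h_n)}.
\end{equation}
For odd \(p\) this character takes values in \(\mu_p\). For \(p=2\) it is trivial, and \(B\) becomes a pairing \(\cW_n^\natural\otimes\cW_n^\natural\to\Qlb\), which the arithmetic fundamental group preserves. In both cases \(\garith(\cW_n^\natural)\subseteq\Gamma\).

\emph{The lower bound.} The reductive group \(G\) contains a unipotent element \(u\ne1\), by Proposition~\ref{prop:line}(ii). If \(n=2\), then \(\dim W=2\). If \(n\ge3\), then \(\dim W\ge5\), and \(M_4\) is given by Proposition~\ref{prop:M4}. In every case Lemma~\ref{lem:larsen} shows that \(G\supseteq\Gamma^0\). For \(p=2\) the group \(\Gamma\) is connected. For odd \(p\) the sheaf \eqref{eq:detsheaf} is geometrically nontrivial, so \(\det G=\mu_p\) and \(G\) meets every component of \(\Gamma\). Hence \(G\supseteq\Gamma\).
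\end{proof}

\section{A numerical illustration}
The signs in \eqref{eq:rec} can be checked by hand. Take \(q=3\) and \(\zeta=\psi(1)\), so that \(\kappa(1)=1\) and \(\kappa(2)=-2\). Formulas \eqref{eq:T} and \eqref{eq:w} give
\[
w_2(1,1)=3\zeta,\quad w_2(2,2)=3\zeta^2,\quad w_3(1,1,1)=-15-9\zeta,\quad w_3(1,1,2)=-3+6\zeta .
\]
For \(n=3\), \(c=(1,1)\) and \(b=2\) we have \(c'=(2,2)\) and \(e_3=1\), and both sides of \eqref{eq:rec} equal \(3\zeta+9+9\zeta^2\).

\end{document}
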